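# The capacity of distributed storage under general failure laws

Claude

*Autonomous unpublished manuscript*

## Abstract

A distributed storage system holds $\mathit{dsize}$ bits of source data on $N$ unreliable nodes of $\mathit{nsize}$ bits each. Its raw capacity is $\mathit{csize}=N\cdot\mathit{nsize}$. A repairer keeps the data recoverable by reading from the nodes at rate $\rho\cdot\mathit{csize}$ and writing back what it computes. Luby, and Luby and Richardson, found the optimal tradeoff between $\rho$ and the overhead $\beta=1-\mathit{dsize}/\mathit{csize}$ for independent memoryless failures as $\beta\to0$. Real nodes age, give warnings, go offline and fail together.

We show that storage with repair is a checkpointing problem. The main result is a single-node formula for the capacity. Suppose that racks of nodes evolve independently under an arbitrary stationary law, which may include ageing, warnings, outages and replacement delays. Then for every $\rho>0$ the largest achievable value of $\mathit{dsize}/\mathit{csize}$ is

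$$C(\rho)=\text{the largest fraction of its time that one node can save with }\rho\text{ checkpoints per unit time.}$$

Above $C(\rho)$, every repairer loses the data in constant time. Below it, a Reed–Solomon repairer keeps the data for exponentially long.

If nodes stay online and can add received data to stored data, the equivalence with checkpointing holds for every $N$ and arbitrary dependence between failures. For dependent failures with bounded hazard rates $h_i(t)$, it shows that the optimal read rate as $\beta\to0$ is the average of

$$\frac{\mathit{nsize}}{2\beta N}\Big(\sum_{i=1}^N\sqrt{h_i(t)}\Big)^2 .$$

It also gives the exact capacity under bursts that erase a constant fraction of the system.

## I. Overview

Luby [1] asked for an analogue of Shannon's capacity for distributed storage: how much source data can the best repairer keep for a long time at a given read rate $\mathit{rrate}=\rho\cdot\mathit{csize}$? When nodes fail independently at a constant rate $\lambda$, bits are erased at rate $\mathit{erate}=\lambda\cdot\mathit{csize}$. The answer of [1], [2] is

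$$\mathit{rrate}=\frac{\mathit{erate}}{2\beta}\tag{1}$$

asymptotically as $N\to\infty$ and $\beta\to0$.

Deployed systems depart from this model in ways that matter to a repairer. Failure rates depend on age and batch [13], diagnostics predict many failures [14], and most failures are temporary, often occurring in bursts [12]. Finding the tradeoff under varying rates, correlation, outages and replacement delays is posed as future work in [1].

### A. Storage and checkpointing

Consider a computer that occasionally takes a checkpoint. The work done at instant $s$ is saved if a checkpoint follows $s$ before the next failure. With failure rate $\lambda$ and $\rho$ evenly spaced checkpoints per unit time, about $\lambda/(2\rho)$ of the work is lost [8]. This is Equation (1), with the overhead in the role of lost work. We prove that the agreement is exact and general.

- **Equivalence Theorem VI.2** applies to any joint failure law. Regard reading part of a node as checkpointing that part. Up to negligible terms, overhead $\beta$ is achievable exactly when no instant is lost by more than a fraction $\beta$ of the storage. Nonlinear codes and data-dependent reads give no advantage.
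- **Capacity Theorem VII.2** gives the capacity at every read rate for independent racks with any stationary law. It includes a strong converse, and the optimal repairer only reads and overwrites stored bits.
- **Square-Root Theorem VIII.1** gives the law that replaces Equation (1) when hazard rates are unequal, random and dependent.
- **Burst Theorem VIII.2** gives the capacity at every peak read rate under an arbitrary common hazard, using a repairer that does not know the hazard.

The constructions for Theorems VI.2, VIII.1 and VIII.2 assume that nodes stay online and support additive updates. They use much write traffic and computation, which are free in the model of [1]. The construction for Theorem VII.2 needs neither assumption.

### B. Practical system parameters

The example in [1] has $N=10^5$, $\mathit{nsize}=10^{16}$ and $10^{13}$ bits of repairer memory. With these values, the two directions of the Equivalence Theorem differ by less than $2\cdot10^{-5}$ of the raw capacity.

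Suppose that diagnostics flag 1% of the nodes at any time, and that flagged nodes suffer 80% of the failures. For small $\beta$, the optimal read rate is then the right side of Equation (1) multiplied by
$$\big(\sqrt{0.01\cdot0.8}+\sqrt{0.99\cdot0.2}\big)^2\approx0.29 .$$

## II. Related work

The closest work is [1], which introduced the model and proved that Poisson failures force $\rho/\lambda\ge(1-\beta)/\ln\frac1{1-2\beta}$ for $\beta<1/2$ and large $N$. Our Compression Lemma adapts the lemma of that name in [1]. We do not use phases, and we cap the contribution of each node at its size, as in the cut bound of Dimakis et al. [4].

Lazy repair is studied in [3], [15]. Luby and Richardson [2] traced the inefficiency of basic liquid repair to unused space on replacement nodes, and gave repairers that attain Equation (1). Our repairer for independent racks also fills that space. It differs in that it never decodes, and so is a network code in the sense of [18].

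Regenerating codes [4] rebuild each failed node with a prescribed pattern of transfers. Wu [5] showed that a fixed field suffices for unboundedly many such repairs, and Gao and Shum [6] did so with uncoded reads. Our Rank Lemma follows their strategy of maintaining a family of rank inequalities, but applies to an arbitrary read schedule. Elishco and Barg [7] study regenerating repair under random failures with unequal links.

Checkpointing a single machine, and the closely related problem of inspecting one, are classical [8], [9]. For a single machine, the rule that the frequency should follow the square root of the hazard is due to Keller [10] and to Ling, Mi and Lin [11]. What we add is that these problems determine the limits of all storage repairers, together with the form the rule takes for many dependent nodes.

## III. System model

### A. Failures

The *history* at time $t$ is everything observed about the nodes up to and including $t$, such as ages, diagnostics and warnings. It determines the *erasure* times of each node up to $t$, and whether the node is *online*. A node has finitely many erasures and changes of status in any bounded interval, and its status is right-continuous.

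An erasure sets every bit of the node to zero. A node that dies is offline until its replacement arrives, and we date the erasure at that arrival. Thus a node is online at each of its erasures, and the repairer need not know whether an offline node is dead.

A *failure law* is a probability distribution on histories. It depends neither on the source data nor on the repairer.

### B. Repairer

A repairer sees the history and has $\mathit{vsize}$ bits of reliable memory. In bounded time it performs finitely many operations, all on online nodes. At any instant, erasures precede operations.

- In a *read*, it names a function with a specified output length and receives the value of that function on the node's content.
- In a *write*, it names a function, and the node's content is replaced by the value of that function on the content.

The operations after time $s$, including their times, are determined by $s$, the memory at $s$, the history as it unfolds, and the answers to later reads. A repairer may also use an independent random seed. Only the bits received in reads are counted.

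Our lower bounds hold for all such repairers, which include the local-computation repairers of [1]. Our constructions use two restricted classes. A *plain* repairer reads stored bits and overwrites stored bits. An *updating* repairer can also add bits, modulo 2, to stored bits.

### C. Storer and recoverer

The source data $X$ is uniform on $\{0,1\}^{\mathit{dsize}}$. The storer sets the memory and the nodes at time 0 as a function of $X$, the history and the seed. The recoverer sees the memory, the contents of all nodes, the history and the seed. The data is *recoverable* at time $t$ if the recoverer then outputs $X$.

With outages this is a requirement of durability, not of immediate access. The repairer of Section VII-C has the further property that $X$ can be recovered within a bounded delay by reading only online nodes.

### D. Checkpoint schedules

A *plan* for a node is a random, locally finite set $P$ of positive times, called *checkpoints*, at which the node is online. The set $P\cap(0,t]$ must be determined by the history at $t$ and an independent seed.

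The plan *saves* the instant $s$ if it has a checkpoint $u>s$ with no erasure in $(s,u]$. It *loses* $s$ by time $t$ if the node is erased in $(s,t]$ and the plan does not save $s$.

A *schedule* divides every node into $m$ equal *cells* and gives each cell a plan. A checkpoint costs $\mathit{nsize}/m$ bits. Let $\mathit{lost}(s,t)$ be the fraction of the $Nm$ cells that lose $s$ by time $t$. The schedule is *$\beta$-safe* on $[0,T]$ if
$$\mathit{lost}(s,T)\le\beta\quad\text{for all }s\in[0,T].$$

## IV. Guide for the proofs

Information on a node at time $s$ affects the future only if it is read before the node is erased, and a node cannot supply more than $\mathit{nsize}$ bits of it. Section V turns this into a bound. It then deals the bits read from each node cyclically to the cells of that node, which converts any repairer into a schedule.

Section VI converts a schedule back into a repairer. Each symbol that is read is mixed into all other cells, and an induction controls the rank of every set of cells.

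Section VII treats independent racks. For the lower bound we average over $s$, and show that coordinating the plans of different racks does not help, even in the exponential moment. For the construction, each cell follows an optimal plan and carries one symbol from one checkpoint to the next. Symbols written together are generally read at different, unpredictable times. The repairer therefore re-encodes without decoding, and the recoverer decodes backwards in time.

Section VIII solves the checkpointing problem for two families of dependent failures.

## V. Emulating repairers with schedules

Fix a repairer and times $0\le s\le t$. If node $i$ has no erasure in $(s,t]$, let $w_i=\mathit{nsize}$. Otherwise let $w_i$ be the smaller of $\mathit{nsize}$ and the number of bits read from node $i$ after $s$ and before its next erasure. Define
$$\mathit{cut}(s,t)=\sum_{i=1}^N w_i,\qquad \mathit{hsize}=\mathit{vsize}+N\lceil\log_2(\mathit{nsize}+1)\rceil .$$

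**Compression Lemma V.1.** *Fix the history, the seed, $s\le t$ and an integer $\ell\ge0$. With probability at most $2^{-\ell}$ over $X$, the data is recoverable at time $t$ and*
$$\mathit{cut}(s,t)\le\mathit{dsize}-\mathit{hsize}-\ell .$$

**Proof.** Let $D$ list the memory at time $s$, the numbers $w_i$, and $w_i$ further bits for each node $i$. If $w_i=\mathit{nsize}$, these bits are the node's content at time $s$. Otherwise they are the answers it gives after $s$ and before its next erasure. The length of $D$ is $\mathit{hsize}+\mathit{cut}(s,t)$.

From $D$ we can replay the repairer on $(s,t]$. A node with $w_i=\mathit{nsize}$ is simulated directly. For any other node, we take answers from $D$ and ignore writes until its erasure, and then simulate it from the all-zero state. That erasure occurs by time $t$. Hence $D$ determines the recoverer's output at $t$.

On the stated event, $D$ can be padded with zeros to $\mathit{dsize}-\ell$ bits, and it determines $X$. The event therefore contains at most $2^{\mathit{dsize}-\ell}$ values of $X$. ∎

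**Cell Lemma V.2.** *Let $m$ divide $\mathit{nsize}$. Every repairer defines a schedule, with $X$ as part of its seed, that has the following properties.*

1. *At each node, its cost in $(0,t]$ is at most the number of bits the repairer reads there in $(0,t]$. In any other interval, its cost exceeds that number of bits by at most $\mathit{nsize}/m$.*
2. *For all $s\le t$, $\ \mathit{lost}(s,t)\le1-\mathit{cut}(s,t)/\mathit{csize}+1/m$.*

*If $m=\mathit{nsize}$, there is no excess cost in any interval, and $\mathit{lost}(s,t)=1-\mathit{cut}(s,t)/\mathit{csize}$.*

**Proof.** Number the bits read from a node $1,2,\ldots$. Give cell $p$ a checkpoint whenever a bit is read whose number is congruent to $p\cdot\mathit{nsize}/m$ modulo $\mathit{nsize}$. The first property is immediate.

Any $w\le\mathit{nsize}$ consecutive numbers give checkpoints to at least $\lfloor wm/\mathit{nsize}\rfloor$ distinct cells, and to exactly $w$ cells if $m=\mathit{nsize}$. For each node erased in $(s,t]$, apply this to the bits read between $s$ and its next erasure. The other nodes lose nothing. ∎

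## VI. Realizing schedules with repairers

### A. Rank lemma

Suppose that nodes are always online and that $\mathit{nsize}\ge Nm^2$. Regard each cell as an element of the field $\mathbb F$ of size $q=2^{\mathit{nsize}/m}\ge2^{Nm}$, and the source data as a vector in $\mathbb F^K$ with $K\le Nm$. Each cell will hold a linear form in the source data. For a set $B$ of cells, $\operatorname{rank}(B)$ is the dimension of the span of their forms.

The storer uses a Reed–Solomon code, so initially $\operatorname{rank}(B)=\min\{K,|B|\}$. At a checkpoint of cell $c$, the repairer reads its symbol $y$ and adds $\alpha_a y$ to every other cell $a$. The coefficients $\alpha_a$ depend only on the history and the seed.

List the *events* in time order. All erasures at one instant form a single event, which comes first at that instant. Each checkpoint is a separate event. For $0\le j\le k$, let $U_{j,k}$ be the set of cells not involved in events $j+1,\ldots,k$. Let $r_{j,k}$ be the number of cells whose first involvement in these events is a checkpoint.

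**Rank Lemma VI.1.** *The coefficients can be chosen, one event at a time, so that after event $k$ every set $B$ satisfies*
$$\operatorname{rank}(B)\ge\min\Big\{K,\ \min_{0\le j\le k}\big(r_{j,k}+|B\cap U_{j,k}|\big)\Big\}.\tag{2}$$

**Proof.** The claim holds for $k=0$. Assume it for $k$, and write $\operatorname{rank}'$ for the rank after event $k+1$.

If that event erases a set $E$, then $\operatorname{rank}'(B)=\operatorname{rank}(B\setminus E)$. For $j\le k$ we have $r_{j,k+1}=r_{j,k}$ and $B\cap U_{j,k+1}=(B\setminus E)\cap U_{j,k}$, so the claim follows.

Suppose instead that the event is a checkpoint of $c$. We choose $\alpha$ so that
$$\operatorname{rank}'(B)\ge\min\{|B|,\operatorname{rank}(B\cup\{c\})\}\quad\text{for all }B.\tag{3}$$
If $c\in B$, the span is unchanged and (3) holds for every $\alpha$.

Let $c\notin B$. If the forms in $B$ are independent, or if they span the form of $c$, then $\alpha=0$ satisfies (3) for this $B$. Otherwise some $a\in B$ has a form spanned by the rest of $B$. Taking $\alpha_a=1$ and all other coefficients zero makes the new span of $B$ equal to the old span of $B\cup\{c\}$.

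In either case, some minor of the required order is a nonzero polynomial in $\alpha$. The update has rank one, so this polynomial has degree at most one, and it vanishes on at most a fraction $1/q$ of the vectors $\alpha$. There are $2^{Nm-1}<q$ sets $B$ to consider, so one $\alpha$ works for all of them.

Finally, for $j\le k$,
$$r_{j,k}+|(B\cup\{c\})\cap U_{j,k}|=r_{j,k+1}+|B\cap U_{j,k+1}|,$$
and the term $j=k+1$ in (2) equals $|B|$. Thus (3) and the induction hypothesis give the claim. ∎

### B. Equivalence

**Equivalence Theorem VI.2.** *Fix any failure law, $T>0$, an integer $\ell\ge0$, and $m$ dividing $\mathit{nsize}$. Let $M$ be the number of instants in $(0,T]$ at which an erasure occurs.*

1. *Suppose that under some repairer the data is recoverable at time $T$ with probability $1-p$. Then the schedule of the Cell Lemma is $\beta$-safe on $[0,T]$ with probability at least $1-p-2^{-\ell}(1+\mathbf E[M])$, where*
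$$\beta=1-\frac{\mathit{dsize}-\mathit{hsize}-\ell}{\mathit{csize}}+\frac1m .$$
2. *Suppose that nodes are always online and $\mathit{nsize}\ge Nm^2$. For every schedule and every $\beta\in[0,1]$ there is a linear updating repairer, with*
$$\mathit{dsize}=\lfloor(1-\beta)Nm\rfloor\cdot\frac{\mathit{nsize}}m,\qquad \mathit{vsize}=O(\mathit{nsize}/m),$$
*that reads each cell exactly at its checkpoints. Whenever the schedule is $\beta$-safe on $[0,T]$, the data is recoverable throughout $[0,T]$.*

**Proof.** For the first part, fix the history and the repairer's seed. Between consecutive erasure instants, $\mathit{cut}(s,T)$ is nonincreasing in $s$. There are finitely many values of $X$, each with finitely many operations in $[0,T]$. So we can fix $M+1$ times, namely $T$ and one time just before each erasure instant, such that for every $X$ the minimum of $\mathit{cut}(\cdot,T)$ is attained at one of them. Apply the Compression Lemma at these times, and then the Cell Lemma.

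For the second part, take $K=\lfloor(1-\beta)Nm\rfloor$. Let event $k$ occur by time $T$, and let event $j\le k$ occur at time $s$, with $s=0$ if $j=0$. A cell whose first involvement in events $j+1,\ldots,k$ is an erasure loses $s$. Safety therefore gives $r_{j,k}+|U_{j,k}|\ge(1-\beta)Nm$. By (2), the set of all cells has rank $K$. The repairer needs to remember only one symbol and a counter. ∎

Composing the two parts replaces any repairer by a linear one whose reads are independent of the data. The new repairer runs the old one on a dummy source to decide when to read. Up to the stated error terms, it has the same reliability and the same traffic from every node. It stores at most $\mathit{hsize}+\ell+(N+1)\,\mathit{nsize}/m$ fewer bits. Taking $m=10^5$ gives the figure in Section I-B.

## VII. Capacity for independent racks

Let the nodes form $n$ racks of fixed size $b$, so $N=nb$. The histories of the racks are independent copies of one stationary process indexed by all real times, which we call the *rack law*. Dependence within a rack and across time is arbitrary.

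We assume that the law is symmetric in the nodes of a rack, which can be arranged by numbering them at random. We also assume that each node almost surely has an erasure after time 0. If $e_1$ is the first such erasure, then
$$\eta(T)=\frac1T\,\mathbf E[\min\{T,e_1\}]\to0\quad\text{as }T\to\infty .$$

### A. The single-node problem

Consider one node, and plans $P\subset(0,L]$ that depend only on the history of its rack and a seed. Let $\mathit{saved}(P)$ be the measure of the set of instants in $[0,L]$ that $P$ saves. Define
$$C(\rho)=\sup\Big\{\frac{\mathbf E[\mathit{saved}(P)]}L:\ L>0,\ \mathbf E|P|\le\rho L\Big\},\tag{4}$$
$$\Phi(\mu)=\sup_{L,P}\frac{\mathbf E[\mathit{saved}(P)-\mu|P|]}L .$$

By stationarity, a plan can be repeated on consecutive intervals, and the repetition saves at least the sum of what the copies save. So both suprema are approached as $L\to\infty$. Mixing two plans by means of the seed then shows that $C$ is concave. Since $C$ is also nondecreasing and bounded,
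$$C(\rho)=\inf_{\mu>0}\{\mu\rho+\Phi(\mu)\}\qquad(\rho>0).\tag{5}$$

We will *round* a plan $P\subset(0,L]$ to a grid whose spacing $\delta$ divides $L$. Each checkpoint moves up to the first grid point at or after it, and is discarded if the node is offline there. The result is a plan with no more checkpoints than $P$.

For each outcome and all small enough $\delta$, the node stays online and suffers no further erasure between each checkpoint or erasure in $(0,L]$ and its grid point. The rounded plan then saves every instant that $P$ saves.

### B. Capacity theorem

Fix $\mu>0$ and $T>0$. For a plan $P\subset(0,T]$, let $\mathit{kept}(P)$ be the measure of the set of instants in $[0,T]$ that $P$ does not lose by time $T$. Put
$$Y(P)=\frac{\mathit{kept}(P)-\mu|P|}T .$$

**Independent Racks Lemma VII.1.** *Choose one node in each rack. Let $P_1,\ldots,P_n\subset(0,T]$ be plans for these nodes, each of which may depend on the histories of all racks and on a common seed. For every $\theta\ge0$,*
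$$\mathbf E\exp\Big(\theta\sum_{r=1}^nY(P_r)\Big)\le\exp\Big(n\theta\big(\Phi(\mu)+\eta(T)\big)+\frac{n\theta^2}2\Big).$$

**Proof.** See Appendix A. ∎

**Capacity Theorem VII.2.** *Fix a rack law, $\rho>0$ and $\epsilon>0$. There are constants $c,\delta,T_0>0$ such that the following hold for all large $n$.*

1. *Let $\mathit{dsize}\ge(C(\rho)+\epsilon)\,\mathit{csize}$ and $\mathit{hsize}\le\epsilon\cdot\mathit{csize}/10$. For every repairer and every $T\ge T_0$, the probability that it reads at most $\rho\cdot\mathit{csize}\cdot T$ bits in $(0,T]$ and the data is recoverable at time $T$ is at most $e^{-cn}$.*
2. *Let $\mathit{nsize}\ge(\log N)/c$. There is a plain repairer with $\mathit{dsize}\ge(C(\rho)-\epsilon)\,\mathit{csize}$ and $\mathit{vsize}=O(N\log N+\log\mathit{nsize})$ that reads only at multiples of $\delta$, at most $\rho\cdot\mathit{csize}\cdot\delta$ bits each time. With probability at least $1-e^{-cn}$, the data is recoverable throughout $[0,e^{cn}]$.*

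The condition on $\mathit{hsize}$ holds whenever $\mathit{vsize}=o(\mathit{csize})$ and $\mathit{nsize}\to\infty$.

**Proof of part 1.** Write $C=C(\rho)$ and $\gamma=\epsilon/5$. By (5), choose $\mu$ with $\mu\rho+\Phi(\mu)\le C+\gamma$. Choose $T_0$ so that $\eta(T)\le\gamma$ for $T\ge T_0$.

Take the schedule of the Cell Lemma with $m=\mathit{nsize}$, and let $\bar Y$ be the average of $Y$ over all cells. Partition the cells into groups that contain one cell from each rack. By convexity of the exponential, the bound of Lemma VII.1 also holds for $\mathbf E\exp(\theta n\bar Y)$. Taking $\theta=\gamma$ gives
$$\Pr\big[\bar Y\ge\Phi(\mu)+\eta(T)+\gamma\big]\le e^{-n\gamma^2/2}.\tag{6}$$

Let $\ell=\lfloor\gamma\cdot\mathit{csize}/2\rfloor$. Call $s$ *bad* if the data is recoverable at $T$ and $\mathit{cut}(s,T)\le(C+4\gamma)\,\mathit{csize}$. By the Compression Lemma, each $s$ is bad with probability at most $2^{-\ell}$. By Markov's inequality, the bad instants occupy at most a fraction $\gamma$ of $[0,T]$, except with probability $2^{-\ell}/\gamma$.

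Suppose that they do, that the data is recoverable at $T$, and that the read budget is met. Then $C+4\gamma\le1$, because no cut exceeds $\mathit{csize}$. The Cell Lemma gives
$$\bar Y\ge\frac1T\int_0^T\frac{\mathit{cut}(s,T)}{\mathit{csize}}\,ds-\mu\rho\ \ge\ C+3\gamma-\mu\rho\ \ge\ \Phi(\mu)+\eta(T)+\gamma .$$
The total probability is therefore at most $e^{-n\gamma^2/2}+2^{-\ell}/\gamma$. ∎

### C. The relay repairer

This subsection proves part 2. We may assume $C=C(\rho)>\epsilon$. Let $\gamma=\epsilon/6$.

**Trips.** Choose $L$ with $\eta(L)\le\gamma$, and a plan $P\subset(0,L]$ with $\mathbf E|P|\le\rho L$ and $\mathbf E[\mathit{saved}(P)]\ge(C-\gamma)L$. Round it to spacing $\delta=L/m$. We call time $t\delta$ *slot* $t$, and slots $1,\ldots,m$ a *frame*.

Slot $t$ is an *opening* if the node is online then, and has either a checkpoint at $t\delta$ or an erasure in $((t-1)\delta,t\delta]$. A pair of slots $t<v$ in the frame is a *trip* if $t$ is an opening, $v$ is the next checkpoint, and there is no erasure in $(t\delta,v\delta]$. No opening lies strictly inside a trip.

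The instants after $e_1$ that $P$ saves form disjoint intervals $[\sigma,u)$. Here $u$ is a checkpoint and $\sigma$ is the preceding checkpoint or erasure. For large $m$, each such interval rounds to a trip. By Fatou's lemma, we can fix $m$ so that the expected total duration of the trips is at least $(C-3\gamma)L$.

Let $a_d$ be the expected number of trips in a frame with $v-t=d$, for $1\le d<m$. Then
$$\sum_d a_d\le\rho L,\qquad\sum_d d\,a_d\ge(C-3\gamma)m .\tag{7}$$

Divide each node into $m$ cells. Cell $p$ follows the rounded plan in consecutive frames that start at slots congruent to $p$ modulo $m$, with independent seeds. Every slot then occupies each position of the frame in exactly one cell of the node. By stationarity, for every $t$, the expected number of cells of a node that make the trip $(t-d,t)$ is $a_d$.

**The code.** Put $k_d=\lfloor(1-\gamma)Na_d\rfloor$ and $k=\sum_dk_d$. Use symbols of $\lceil\log_2(Nm)\rceil$ bits, and Reed–Solomon codes whose coordinates are the $Nm$ cells. We describe one symbol per cell. The remaining symbols of the cells are handled in the same way, one stripe at a time.

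At each slot $t\ge1$, the repairer does the following.

1. For each $d$, it selects $k_d$ cells that have just completed the trip $(t-d,t)$, and reads them. If there are too few, a *shortage* occurs and it stops.
2. It regards the $k$ symbols read as a message $u_t$, and encodes $u_t$ with the code of dimension $k$.
3. It overwrites every cell that has an opening at $t$ with that cell's coordinate of the codeword.

The storer splits the source data into messages $u_t$ for $-m+2\le t\le0$, where $u_t$ has $\sum_{d>-t}k_d$ symbols. It encodes $u_t$ with the code of that dimension and places the codeword as in step 3 for slot $t$. In total it stores $\sum_dd\,k_d$ symbols per stripe.

**Recovery.** Suppose that there is no shortage up to slot $t+m$. Let $I_t$ be the collection of symbols that were written at slots up to $t$ and are read at slots after $t$. By the definition of a trip, all of them are present in their cells throughout $[t\delta,(t+1)\delta)$.

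For $t\ge1$, $I_t$ contains exactly $k_d$ coordinates of the codeword of $u_t$ for each $d$. These $k$ coordinates are distinct, so they determine $u_t$. The collection $I_{t-1}$ consists of $u_t$ and symbols that also belong to $I_t$. Hence $I_t$ determines $I_{t-1}$.

Likewise, $I_0$ contains $\sum_{d>-j}k_d$ coordinates of the codeword of $u_j$ for each $j\le0$, so it determines the source data. Thus $I_t$ determines the source data.

The contents of the nodes are a linear function of the source data, and this function is known from the history and the seeds. We have just shown that it is injective, so the data is recoverable. Moreover, all of $I_t$ is read from online nodes within time $L$.

**Parameters.** The number of cells making a given trip $(t-d,t)$ is a sum of $n$ independent variables in $[0,bm]$, with total mean $Na_d$. If $a_d=0$, there is no shortage for this $d$. Otherwise, by Hoeffding's inequality [16], a shortage has probability at most $\exp(-2n\gamma^2a_d^2/m^2)$. A union bound over $d$ and over the slots up to $e^{cn}/\delta+m$ gives the stated reliability for small $c$.

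By (7), each slot reads at most $N\rho L\cdot\mathit{nsize}/m=\rho\cdot\mathit{csize}\cdot\delta$ bits. Also by (7),
$$\sum_dd\,k_d\ge(1-\gamma)(C-3\gamma)Nm-m^2 .$$
When $\mathit{nsize}\ge(\log N)/c$ with $c$ small, dividing the nodes into cells and symbols wastes at most a fraction $\gamma$ of each node. So $\mathit{dsize}\ge(C-\epsilon)\,\mathit{csize}$ for large $n$. The memory holds one stripe of $u_t$ and counters. ∎

### D. Examples

*Arbitrary lifetimes.* Let $b=1$, and let the cycles between erasures be independent and identically distributed with finite mean $\kappa$. In each cycle, the node is online for a lifetime with survival function $G$, and then offline until it is replaced. Nothing else is observed. Then
$$\Phi(\mu)=\frac1\kappa\ \sup_{k\ge0,\ 0=u_0<u_1<\cdots<u_k}\ \sum_{j=1}^kG(u_j)\,(u_j-u_{j-1}-\mu).\tag{8}$$

Indeed, during a lifetime a plan learns only the node's age. Given the past and the seed, its checkpoints in that lifetime are at fixed ages $u_j$, and the sum is their expected net gain. An expected $L/\kappa$ lifetimes start in $(0,L]$, and the cycle in progress at time 0 contributes at most $\eta(L)L$. Conversely, any fixed sequence of ages can be used in every lifetime that starts before $L-u_k$. Letting $L\to\infty$ gives (8).

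In the model of [1] with $\lambda=1$, Equation (8) reduces to $\Phi=\max_ue^{-u}(u-\mu+\Phi)$. So $\Phi=e^{-u}$ where $\mu=u-1+e^{-u}$, and (5) gives $C(\rho)=\rho\ln(1+1/\rho)$. This agrees with Equation (1) for large $\rho$.

*Perfect prediction.* Suppose that replacement is immediate and each lifetime $W$ is revealed when it starts. It is best to take one checkpoint just before the failure if $W>\mu$, and none otherwise. So $\Phi(\mu)=\mathbf E[(W-\mu)^+]/\mathbf E[W]$. For exponential lifetimes of mean 1, this gives $C(\rho)=\rho\,(1+\ln(1/\rho))$ for $\rho\le1$, and $C(\rho)=1$ for $\rho\ge1$.

## VIII. Correlated failures

In this section nodes are always online.

### A. The square-root law

Suppose that the erasures of node $i$ have *hazard rate* $h_i(t)$ given the history of the whole system. That is, the number of its erasures in $(0,t]$ minus $\int_0^th_i$ is a martingale. We assume the following.

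- Each $h_i$ is determined by the history, is right-continuous and piecewise constant, and satisfies $0<h_-\le h_i\le h_+$.
- The expected total number of jumps of the $h_i$ in $(0,T]$ is at most $\nu NT$.
- At most $b$ nodes are erased at any one instant.

Neither independence nor stationarity is assumed. For example, one failure may raise the hazard rates of other nodes, or a common environment may change all of them at once. Define
$$g(t)=\frac1N\sum_{i=1}^N\sqrt{h_i(t)},\qquad Q=\frac1T\,\mathbf E\int_0^Tg(t)^2\,dt .$$

**Square-Root Theorem VIII.1.** *There are constants $A,\beta_0>0$, depending only on $h_-,h_+,\nu$, with the following property. Fix $0<\beta<\beta_0$, $T\ge1$ and $b$, and let $N$ and $\mathit{nsize}/N$ be large enough. Consider repairers with $\mathit{dsize}=(1-\beta)\,\mathit{csize}$ and $\mathit{vsize}\le\beta^2\mathit{csize}$.*

1. *If the data is recoverable at time $T$ with probability at least $1-\beta^2$, then the expected average read rate on $(0,T]$ is at least*
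$$(1-A\sqrt\beta)\,\frac{Q\cdot\mathit{csize}}{2\beta}.$$
2. *Some updating repairer has expected average read rate at most*
$$(1+A\sqrt\beta)\,\frac{Q\cdot\mathit{csize}}{2\beta},$$
*and keeps the data recoverable throughout $[0,T]$ with probability at least $1-AT\beta^{-3/2}e^{-\beta^2N/(Ab)}$.*

**Proof.** See Appendix B. ∎

By the Cauchy–Schwarz inequality, $Q\cdot\mathit{csize}$ is at most the expected erasure rate, with equality exactly when all nodes have the same hazard rate at almost every time. Under the assumptions above, Equation (1) therefore survives correlation and fluctuation in time. It overstates the required read rate as soon as the repairer can tell which nodes are more at risk.

### B. Bursts and unknown rates

Let $\Lambda$ be nondecreasing and right-continuous. Suppose that the erasures of the nodes form independent Poisson processes with mean measure $d\Lambda$, and that nothing else is observed. A jump of $\Lambda$ of size $\sigma$ is a burst, which erases each node with probability $1-e^{-\sigma}$. A random $\Lambda$ can be treated by conditioning on it.

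A repairer has *peak rate* $\rho$ if it reads at most $\rho\cdot\mathit{csize}\cdot(t-s)+\mathit{nsize}$ bits in every interval $(s,t]$. Define $\tau(s)$ and $C_\Lambda$ by
$$\rho\int_0^{\tau(s)}e^{\Lambda(s+u)-\Lambda(s)}\,du=1,\qquad C_\Lambda=\rho\,\inf_{s\ge0}\tau(s).\tag{9}$$
Note that $C_\Lambda\le1$.

**Burst Theorem VIII.2.** *For $0<\epsilon\le1$ there is $c>0$ such that the following hold for all large $N$ and $\mathit{nsize}\ge N$.*

1. *If $\mathit{dsize}\ge(C_\Lambda+\epsilon)\,\mathit{csize}$ and $\mathit{hsize}\le\epsilon\cdot\mathit{csize}/8$, then there is a time at which the data is unrecoverable with probability at least $\epsilon/4$, under every repairer of peak rate $\rho$.*
2. *If $\mathit{dsize}\le(C_\Lambda-\epsilon)\,\mathit{csize}$, then an updating repairer of peak rate $\rho$, which does not depend on $\Lambda$, keeps the data recoverable throughout $[0,T]$ with probability at least $1-(\rho NT+1)e^{-cN}$.*

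**Proof.** For the first part, choose $s$ with $\rho\tau(s)\le C_\Lambda+\epsilon/8$, and let $t=s+\tau(s)$. Use the Cell Lemma with $m=\mathit{nsize}$. A cell counted in $\mathit{cut}(s,t)$ either has no erasure in $(s,t]$, or has a checkpoint $u\in(s,t]$ followed by an erasure in $(u,t]$.

Given the history at $u$, that erasure has probability $1-e^{\Lambda(u)-\Lambda(t)}$, which is nonincreasing in $u$. The peak rate bound and (9) therefore give
$$\frac{\mathbf E[\mathit{cut}(s,t)]}{\mathit{csize}}\le e^{\Lambda(s)-\Lambda(t)}+\rho\int_s^t\big(1-e^{\Lambda(u)-\Lambda(t)}\big)\,du+\frac1N=\rho\tau(s)+\frac1N .$$
Let $\ell=\lfloor\epsilon\cdot\mathit{csize}/8\rfloor$. By the Compression Lemma and Markov's inequality, the data is recoverable at $t$ with probability at most
$$2^{-\ell}+\frac{C_\Lambda+\epsilon/4}{C_\Lambda+3\epsilon/4}\le1-\frac\epsilon4 .$$

For the second part, take $m=1$. At each positive multiple of $1/(\rho N)$, checkpoint the node whose most recent checkpoint or erasure is oldest, breaking ties by index. Let $K=\lceil\mathit{dsize}/\mathit{nsize}\rceil$, so that $K+1\le(C_\Lambda-\epsilon/2)N$. By the Equivalence Theorem, it suffices that every $s\le T$ is saved by at least $K$ nodes. A node that saves one multiple of $1/(\rho N)$ also saves all later instants before the next multiple, so we may assume that $s$ is such a multiple.

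List the nodes in order of priority just after $s$. The next checkpoints go down this list, skipping nodes erased since $s$. Given the history at $s$, the number of entries used for $K$ checkpoints is, until the list is exhausted, a sum of independent geometric variables with means
$$g_j=e^{\Lambda(s+j/(\rho N))-\Lambda(s)},\qquad 1\le j\le K .$$
Since $\rho\tau(s)\ge(K+1)/N+\epsilon/2$, Equation (9) gives
$$\frac1N\sum_{j=1}^Kg_j+\frac\epsilon2\,g_K\le1 .$$
Hence the total mean $\bar g$ is at most $(1-\epsilon/2)N$, and each mean is at most $2/\epsilon$.

By [17, Theorem 2.1], such a sum is at least $x\bar g$, for $x\ge1$, with probability at most $\exp(-\frac\epsilon2\bar g\,(x-1-\ln x))$. Taking $x=N/\bar g$ shows that the list is exhausted too early with probability at most $e^{-cN}$. A union bound over $s$ completes the proof. ∎

For example, suppose only that $\Lambda(t)-\Lambda(s)\le\sigma+\lambda(t-s)$ for all $s<t$. Then
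$$C_\Lambda\ge\frac\rho\lambda\ln\Big(1+\frac{\lambda e^{-\sigma}}\rho\Big),$$
with equality when a burst of size $\sigma$ is followed by failures at rate $\lambda$.

## IX. Future work

The second half of the Equivalence Theorem uses additive updates to nodes that are always online. We do not know the capacity of plain repairers under system-wide correlation, or the capacity when such correlation is combined with outages.

For outages we have studied durability. Requiring recovery at every instant from the nodes then online imposes further constraints.

The model excludes silent corruption of individual bits. It also excludes failure laws that the repairer can influence, for instance by retiring nodes.

## X. Conclusions

The overhead that a storage system needs is the fraction of time that its read pattern would lose if the reads were checkpoints. For independent racks this gives the capacity at every read rate and for every stationary failure law, as the value of a problem about one node. For dependent failures it gives a square-root law at small overhead, and the exact capacity under bursts.

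## Appendix A. Proof of Independent Racks Lemma VII.1

**One rack.** Let $P$ depend only on its own rack. An instant $s$ that is not lost is either saved or followed by no erasure in $(s,T]$. By stationarity, the latter instants have expected measure $\eta(T)T$. So $\mathbf E[Y(P)]\le\Phi(\mu)+\eta(T)$.

Go through $P$ in time order. Delete each checkpoint $u$ that is within $\mu$ of the last retained checkpoint $u'$, taking $u'=0$ if there is none. The result $P'$ is a plan. A deletion can newly lose only instants in $[u',u)$, and it reduces the cost by $\mu$. Hence $Y(P')\ge Y(P)$.

Also $|P'|\le T/\mu$, so $Y(P')\in[-1,1]$. Hoeffding's lemma [16] applied to $Y(P')$ gives
$$\mathbf E\,e^{\theta Y(P)}\le\exp\big(\theta(\Phi(\mu)+\eta(T))+\theta^2/2\big).\tag{10}$$

**All racks, on a grid.** Condition on the seed. Suppose that all checkpoints lie on a grid $0=t_0<\cdots<t_J=T$. For $a\in\{0,1\}^J$, let $V^r_J(a)$ be $e^{\theta Y}$ for the checkpoints $t_k$ at which $a_k=1$ and the chosen node of rack $r$ is online. Define, going backwards,
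$$V^r_{k-1}(a_1,\ldots,a_{k-1})=\mathbf E\Big[\max_{a_k}V^r_k(a_1,\ldots,a_k)\ \Big|\ \text{history of rack }r\text{ at }t_{k-1}\Big].$$
Choosing a maximizing $a_k$ at each step is a plan that depends only on rack $r$, and its exponential moment is $\mathbf E[V^r_0]$. So $\mathbf E[V_0^r]$ is at most the right side of (10).

Let $A^r_k$ indicate whether $t_k\in P_r$, and put
$$W_k=\prod_{r=1}^nV^r_k(A^r_1,\ldots,A^r_k).$$
Bound each factor by its maximum over the last argument, and condition on the histories of all racks at $t_{k-1}$. The earlier arguments are then fixed. Since the racks are independent, the conditional expectation of the product of the maxima factors, and equals $W_{k-1}$. Therefore
$$\mathbf E[W_J]\le\mathbf E[W_0]=\prod_r\mathbf E[V^r_0],$$
which is the required bound. It does not depend on the grid.

**General plans.** Round all the plans to spacing $T/2^j$. For each outcome and all large $j$, rounding does not decrease any $Y(P_r)$. Fatou's lemma completes the proof. ∎

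## Appendix B. Proof of Square-Root Theorem VIII.1

Implied constants depend only on $h_-,h_+,\nu$. We use that $Q\ge h_-$, and that the expected total variation of $g$ on $[0,T]$ is at most $\sqrt{h_+}\,\nu T$.

**Lower bound.** Apply part 1 of the Equivalence Theorem with $m=\mathit{nsize}$ and $\ell=\lceil\beta^2\mathit{csize}\rceil$. Since $\mathbf E[M]\le h_+NT$, we obtain a schedule that is $(\beta+4\beta^2)$-safe with probability at least $1-2\beta^2$. Put $w(s)=g(s)^2/(2\beta^2)$. Then
$$J:=\mathbf E\int_0^Tw(s)\,\mathit{lost}(s,T)\,ds\le\frac{QT}{2\beta}+O(T).\tag{11}$$

Consider a cell of node $i$ with plan $P\subset(0,T]$. Let $\sigma(t)$ be its last checkpoint or erasure strictly before $t$, or 0 if there is none. An erasure at $t$ loses exactly the instants in $[\sigma(t),t)$. The process $\int_{\sigma(t)}^tw$ is predictable, so $J$ is the average over cells of $\mathbf E[Z]$, where
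$$Z=\int_0^Th_i(t)\int_{\sigma(t)}^tw(s)\,ds\,dt .$$

Divide $[0,T]$ into $\lceil T/\sqrt\beta\rceil$ equal blocks. Let $g_-(t)$ be the infimum of $g$ over the block containing $t$. Divide the blocks further at the cell's checkpoints, the node's erasures and the jumps of $h_i$. On a resulting piece of length $u$, both $h_i$ and $g_-$ are constant, and the contribution to $Z$ is at least
$$\Big(\frac{\sqrt{h_i}\,g_-u}{2\beta}\Big)^2\ge\frac{\sqrt{h_i}\,g_-u}\beta-1 .$$

The number of pieces is at most $|P|$ plus the numbers of blocks, erasures and jumps. Let $R$ be the expected average of $|P|$ over the cells. Summing over pieces and averaging over cells gives
$$J+R\ge\frac1\beta\,\mathbf E\int_0^Tg\,g_-\,dt-O(T/\sqrt\beta).$$
On each block, $g-g_-$ is at most the variation of $g$ there, so $\mathbf E\int_0^T(g-g_-)\,dt=O(T\sqrt\beta)$. Hence $J+R\ge QT/\beta-O(T/\sqrt\beta)$.

Together with (11), this gives $R\ge QT/(2\beta)-O(T/\sqrt\beta)$. The repairer reads at least $R\cdot\mathit{csize}$ bits in expectation, which proves part 1.

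**The schedule.** Define
$$\alpha=\frac{\beta-\beta^2}{(1+2\sqrt\beta)(1+\sqrt\beta)},\qquad\Delta=\frac{2\alpha}{h_-},\qquad m=\Big\lceil\frac{2h_+}{h_-\sqrt\beta}\Big\rceil .$$
Let $g_+(t)$ be the supremum of $g$ over $[\max\{0,t-\Delta\},t]$. Give node $i$ a clock that starts at 0 and runs at speed $\sqrt{h_i(t)}\,g_+(t)/(2\alpha)$. Whenever the clock reaches a positive multiple of $1/m$, checkpoint the next cell of the node in cyclic order. In addition, checkpoint all its cells whenever $h_i$ jumps.

We have $\mathbf E\int_0^T(g_+-g)\,dt=O(\Delta T)$. So the expected number of checkpoints per cell is at most
$$\frac1{2\alpha}\,\mathbf E\int_0^Tg\,g_+\,dt+\nu T=\big(1+O(\sqrt\beta)\big)\frac{QT}{2\beta}.$$

**Safety.** Fix $s$. Let $f_i(t)$ be the fraction of the cells of node $i$ with no checkpoint or erasure in $(s,t)$. This process is predictable, and $N\cdot\mathit{lost}(s,T)$ is the sum of $f_i(t)$ over all erasures $(i,t)$ with $t\in(s,T]$.

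The clock has speed at least $1/\Delta$, so $f_i(t)=0$ for $t>s+\Delta$. Also $f_i$ vanishes after the first jump of $h_i$ following $s$. Before both of these times, $h_i(t)=h_i(s)$ and $g_+(t)\ge g(s)$, so
$$f_i(t)\le\Big(1-\frac{(t-s)\sqrt{h_i(s)}\,g(s)}{2\alpha}\Big)^++\frac1m .$$
It follows that, for every outcome,
$$\sum_i\int_s^Th_i(t)f_i(t)\,dt\le\sum_i\Big(\frac{\alpha\sqrt{h_i(s)}}{g(s)}+\frac{h_+\Delta}m\Big)\le N\alpha(1+\sqrt\beta).$$

Take a grid $0=s_0<s_1<\cdots$ of $O(T\beta^{-3/2})$ points ending at $T$, with spacing at most $\alpha\sqrt\beta/h_+$. For $s\in[s_{k-1},s_k]$,
$$N\cdot\mathit{lost}(s,T)\le F_k:=\#\{\text{erasures in }(s_{k-1},s_k]\}+N\cdot\mathit{lost}(s_k,T).$$
Here $F_k$ is the final value of an increasing jump process $F$ with jumps at most $b$. Its compensator $\tilde F$ is continuous and at most $a=N\alpha(1+2\sqrt\beta)$.

For $\theta\ge0$ and $x\in[0,b]$, we have $e^{\theta x/b}-1\le(e^\theta-1)x/b$. Hence $\exp\big((\theta F-(e^\theta-1)\tilde F)/b\big)$ is a supermartingale. Taking $\theta=\ln(1+\sqrt\beta)$ gives
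$$\Pr\big[F_k\ge(1+\sqrt\beta)\,a\big]\le e^{-\beta a/(3b)} .$$

Since $(1+\sqrt\beta)\,a=N(\beta-\beta^2)$, a union bound shows that the schedule is $(\beta-\beta^2)$-safe with the probability stated in part 2. Part 2 of the Equivalence Theorem now gives the repairer. The margin $\beta^2$ absorbs the rounding of nodes to whole cells and of the source data to whole symbols. ∎
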